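# A short proof of the classification of free graph braid groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** An and Oh determined which graph braid groups are free, or equivalently quasi-isometric to free groups. We give an elementary proof. In every free case, Świątkowski's cube complex collapses to a graph. In every other case, freeness is ruled out by two commuting braids or by an explicit mod 2 cycle. For two particles, a short argument about a shortest cycle replaces the Ko–Park presentation theorem.

## 1. Introduction

Let Γ be a finite connected graph with at least one edge. The braid group $B_n(\Gamma)$ is the fundamental group of the space $UC_n(\Gamma)$ of $n$-element subsets of Γ. A vertex is *essential* if it has degree at least 3. A *cycle* is an embedded circle, and *disjoint* means having no point in common. We write $\Theta_m=K_{2,m}$ for the graph made of $m$ arcs joining two vertices.

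**Theorem.** *For $n\ge2$ the following are equivalent.*

**(a)** *$B_n(\Gamma)$ is quasi-isometric to a free group.*

**(b)** *$B_n(\Gamma)$ is free.*

**(c)** *One of the following holds.*

1. *$n=2$, and Γ is planar and has no two disjoint cycles.*
2. *$n=3$, and Γ is a tree, or has exactly one essential vertex, or has a single cycle which contains all essential vertices, or is homeomorphic to $\Theta_3$ with pendant edges (possibly none) attached at its two essential vertices.*
3. *$n\ge4$, and Γ has at most one essential vertex.*

*If Γ has an essential vertex, these are also equivalent to:*

**(d)** *Świątkowski's complex $X_n(\Gamma)$, defined in §2, collapses to a graph.*

### Previous work

The equivalence of (a), (b) and (c) is Theorem 1 of An and Oh [AO2]. The case $n=2$ appeared earlier in [AO1]. We treat this classification only, not the results of [AO2] on product subcomplexes.

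Genevois [Ge] had classified the hyperbolic graph braid groups. For $n=3$, Farley and Sabalka [FS] had proved freeness for trees. Appiah et al. [A+] used PL Morse theory to handle pendant edges attached to a cycle or to $\Theta_m$. An and Oh handle pendant edges by a homotopy colimit argument that produces iterated HNN extensions.

The deepest step in their proof is freeness for $n=2$, where they quote Ko and Park [KP, Theorem 4.8]. That theorem says that the 2-braid group of a planar graph has a presentation whose relators are commutators of disjoint cycles. Its proof uses discrete Morse theory, a computation of $H_1$ through the decomposition of a graph into 3-connected pieces, Tietze transformations, and a result of Barnett and Farber [BF]. Berlyne [Be] gave a short proof of freeness for wheels.

### What is new

The contribution is the proof, which also gives the collapsing statement (d).

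- For $n=2$ we collapse squares in any order. Any squares left over would produce a subgraph forbidden by the elementary Lemma 3. This removes the dependence on [KP] and [BF].
- For $n=3$ we keep the idea of removing pendant edges one at a time, from [A+, AO2]. The inductive step becomes two families of elementary collapses.
- The obstructions are the known ones: tori (see [Sw, Ge]), the surfaces coming from $K_5$ and $K_{3,3}$ [Ab], and the surface coming from $\Theta_4$ (see [CL, A+]). We detect them without proving that they are $\pi_1$-injective.

We use no Morse theory, presentations, graphs of groups or hyperbolicity criteria.

### Results used

Besides Kuratowski's theorem, we use two standard facts. The proof in [AO2] needs these inputs too, with Abrams's model in place of Świątkowski's.

**Fact A** (Świątkowski [Sw]). *If Γ has an essential vertex, then $UC_n(\Gamma)$ deformation retracts onto a copy of the finite cube complex $X_n(\Gamma)$. This complex is nonpositively curved, hence aspherical.*

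**Fact B** (see [DK, Chapter 20] and [St]). *A finitely generated group quasi-isometric to a free group is virtually free. If it is also torsion-free, it is free.*

If Γ has no essential vertex, it is a segment or a circle. Then $B_n(\Gamma)$ is trivial or infinite cyclic, and (a), (b) and (c) all hold. **From now on Γ has an essential vertex.**

By Fact A, $B_n(\Gamma)$ is finitely generated and torsion-free, so Fact B gives (a) ⇔ (b). Fact A also gives (d) ⇒ (b). It remains to prove (b) ⇒ (c) ⇒ (d).

## 2. The complex

Give Γ the following cell structure. The *black* vertices are the essential vertices. The *white* vertices are the leaves, together with one interior point of each arc or loop joining essential vertices. Every edge now has one black end and one white end, and white vertices have degree at most 2. Parallel edges may occur.

Subgraphs $G\subseteq\Gamma$ inherit the colouring. We write $G-v$ for $G$ with the vertex $v$ and its edges deleted.

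The cubes of $X_n(G)$ are the commutative monomials
$$c_1c_2\cdots c_n,\qquad c_i\text{ a vertex or an edge of }G,$$
in which **each black vertex lies in at most one of the $n$ factors**. The dimension of a cube is its number of edge factors. Its facets (faces of codimension one) are obtained by replacing one edge factor by one of its two ends.

For $G=\Gamma$ this is Świątkowski's complex. A factor $w^k$ with $w$ white records $k$ particles resting on the arc of $w$. A black factor records a particle on an essential vertex. An edge factor records a particle moving between the two. Distinct edge factors have distinct black ends, so
$$\dim X_n(G)\le\min\{n,\ \text{number of black vertices of }G\}.\tag{1}$$

A cube τ is *free* if it is a facet of exactly one cube σ. We may then *collapse σ through τ*, that is, remove both open cubes. This preserves the homotopy type. The cubes having τ as a facet are found by enlarging one vertex factor of τ to an edge.

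To collapse a complex to a graph, only collapses with $\dim\sigma\ge2$ are needed. Such collapses remain valid if extra 0-cubes and 1-cubes are added to the complex.

## 3. Two obstructions, and the case $n\ge4$

**Lemma 1.** *$B_n(\Gamma)$ is not free in any of the following cases:*

- *$n=2$ and Γ has two disjoint cycles;*
- *$n=3$ and some cycle misses an essential vertex;*
- *$n\ge4$ and Γ has two essential vertices.*

*Proof.* A cycle supports a braid in which one particle goes once around it. A small tripod at an essential vertex supports a braid in which two particles are exchanged. In each case we can perform two such braids on disjoint supports, with any spare particles fixed elsewhere. The two braids commute.

Consider the homomorphism
$$B_n(\Gamma)\to S_n\times H_1(\Gamma;\mathbb Z/2)$$
that records the permutation and the sum of the strands. The braid around a cycle $C$ maps to $(1,[C])$, and an exchange maps to $(\text{transposition},0)$. In each case the two images generate $(\mathbb Z/2)^2$, which is not cyclic. But commuting elements of a free group generate a cyclic group. ∎

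**Lemma 2.** *Suppose that $\dim X_n(\Gamma)\le2$, and that there is a nonempty set of squares such that each side of one of them lies in exactly two of them. Then $B_n(\Gamma)$ is not free.*

*Proof.* The sum of these squares is a nonzero mod 2 cycle. It is not a boundary, as there are no 3-cubes. By asphericity, $H_2(B_n(\Gamma);\mathbb Z/2)\neq0$. ∎

**Proof of the theorem for $n\ge4$.** Lemma 1 gives (b) ⇒ (c), and (1) gives (c) ⇒ (d). ∎

## 4. Two particles

### Proof of (b) ⇒ (c)

By Lemma 1, Γ has no two disjoint cycles. If Γ is not planar, it contains a subdivision of $K\in\{K_5,K_{3,3}\}$. Take all squares $hh'$ for which $h$ and $h'$ lie on disjoint edges of $K$.

The edges of $K$ disjoint from a given edge form a cycle. So for fixed $h$, the admissible edges $h'$ form a cycle of Γ. Hence each side $hx$ of a chosen square lies in exactly two chosen squares, and Lemma 2 contradicts (b). ∎

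### A lemma on graphs

The next lemma could be extracted from Lovász's description [Lo] of the graphs with no two disjoint cycles. We prove it directly.

**Lemma 3.** *Let Λ be a nonempty finite multigraph of minimum degree at least 3, in which every edge is disjoint from some cycle. Then Λ contains two disjoint cycles or a subdivision of $K_5$ or $K_{3,3}$.*

*Proof.* Assume that any two cycles meet, and let $C$ be a shortest cycle. If its length $|C|$ is at most 2, then a cycle disjoint from an edge of $C$ is disjoint from $C$. So $|C|\ge3$ and Λ is simple.

Since $C$ has no chord, each vertex of $C$ has a neighbour in $T=\Lambda-V(C)$. Thus $T$ is a nonempty forest. A vertex of degree at most 1 in $T$ has two neighbours on $C$, so it lies on a cycle of length at most $|C|/2+2$. Therefore $|C|\le4$.

*Case 1: $C$ is a triangle.* For each vertex $c$ of $C$, choose a cycle $Z_c$ disjoint from the opposite edge. It meets $C$ exactly in $c$. In particular $T$ has an edge, so some component of $T$ has two leaves $x,y$.

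Write $C=abc$ with $x$ adjacent to $a$ and $b$. The cycle $Z_c$ meets the triangle $xab$, so it passes through $x$. As $x$ has only one neighbour in $T$, its other neighbour on $Z_c$ is $c$. So $x$ is adjacent to all of $a,b,c$, and likewise so is $y$. Together with the path from $x$ to $y$ in $T$, this gives a subdivided $K_5$.

*Case 2: $C=abcd$.* There are no triangles, so any two neighbours on $C$ of a vertex of $T$ are opposite. Hence $T$ has no isolated vertex, and the neighbours on $C$ of a leaf of $T$ are either $\{a,c\}$ or $\{b,d\}$. Call this pair the *type* of the leaf.

Suppose one component of $T$ has a leaf $x$ of type $\{a,c\}$ and a leaf $y$ of type $\{b,d\}$. The path joining them completes a subdivided $K_{3,3}$ with parts $\{a,c,y\}$ and $\{b,d,x\}$.

Otherwise each component has a single type. A component of type $\{a,c\}$ forms a cycle with $a$, and one of type $\{b,d\}$ forms a cycle with $b$. These cycles would be disjoint, so only one type occurs, say $\{a,c\}$. Let $z\in T$ be a neighbour of $b$. It is not a leaf, so it is an interior vertex of a path in $T$ joining two leaves $x,y$. This gives a subdivided $K_{3,3}$ with parts $\{a,c,z\}$ and $\{b,x,y\}$. ∎

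### Proof of (c) ⇒ (d)

Let Γ be planar with no two disjoint cycles. Collapse squares of $X_2(\Gamma)$ through free sides, in any order, until this is no longer possible. Suppose that some squares remain.

For each edge $h$, let $R(h)\subseteq\Gamma$ be the union of the closed edges $h'$ such that the square $hh'$ remains. (This parallels the description of 2-cycles by their rows in [HNT].) These subgraphs have three properties.

1. $h'\subseteq R(h)$ if and only if $h\subseteq R(h')$.
2. $R(h)$ misses the black end of $h$.
3. $R(h)$ has no leaf. Indeed, a leaf $x$ would give a free side $hx$.

Let Λ be the union of all the $R(h)$. It is nonempty and has no leaf. For each edge $h$ of Λ, the graph $R(h)$ is nonempty by property 1, so it contains a cycle by property 3.

Cut Λ at the vertices that have degree at least 3 in Λ, and call the closures of the pieces *branches*. If $h_1,h_2$ are the only two edges of Λ at some vertex, then by property 3 each $R(h)$ contains both or neither. By property 1 this means $R(h_1)=R(h_2)$. So $R$ takes a single value $R(A)$ on the edges of a branch $A$.

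By property 2, $R(A)$ misses all black vertices of $A$, so it contains no edge of $A$. It therefore also misses the white vertices of $A$, since both edges at such a vertex belong to $A$. Thus **every branch of Λ is disjoint from some cycle of Λ**.

In particular no branch is a cycle. So the branches are the edges of a multigraph of minimum degree at least 3 that is homeomorphic to Λ. By Lemma 3, Γ has two disjoint cycles or is not planar, a contradiction. Hence no square remains. ∎

## 5. Three particles

### Theta graphs

Let $\Theta_m$ have black vertices $u,v$, white vertices $w_1,\dots,w_m$, and edges $a_i$ from $u$ to $w_i$ and $b_i$ from $v$ to $w_i$. By (1), $X_3(\Theta_m)$ has no 3-cubes. Its squares are $[ijk]=a_ib_jw_k$. The table lists the four sides of $[ijk]$, with $*$ an arbitrary index.

| side | squares containing it |
|---|---|
| $a_i\,v\,w_k$ | $[i{*}k]$ |
| $u\,b_j\,w_k$ | $[{*}jk]$ |
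| $a_i\,w_j\,w_k$ | $[ijk]$ and $[ikj]$ |
| $w_i\,b_j\,w_k$ | $[ijk]$ and $[kji]$ |

**Lemma 4.** *(i) In $X_3(\Theta_4)$, each side of a square with three distinct indices lies in exactly two such squares. (ii) $X_3(\Theta_3)$ collapses to a graph.*

*Proof.* Part (i) is read off from the table. For (ii), collapse the squares in four rounds.

1. Collapse each $[ijj]$ through $a_iw_j^2$.
2. For $i\ne j$, collapse $[iji]$ through $b_jw_i^2$.
3. For $i\ne k$, collapse $[iik]$ through $a_iw_iw_k$. The other square on this side, $[iki]$, was removed in round 2.
4. The remaining squares $[ijk]$ have distinct indices, so $i$ and $k$ determine $j$. Collapse each through $a_ivw_k$. ∎

### Proof of (b) ⇒ (c)

By Lemma 1, every cycle contains every essential vertex. If Γ has at most one cycle or only one essential vertex, it is on the list.

Otherwise two distinct cycles share at least two points, so Γ contains a subdivided $\Theta_3$. The three cycles of this subgraph have only its two branch points in common. So these are the only essential vertices of Γ, and every cycle passes through both. Thus Γ is $\Theta_m$, for some $m\ge3$, with pendant edges at its essential vertices.

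By (1), $\dim X_3(\Gamma)\le2$. If $m\ge4$, then $X_3(\Gamma)$ contains $X_3(\Theta_4)$, and Lemmas 2 and 4(i) contradict (b). So $m=3$. ∎

### Proof of (c) ⇒ (d)

Let Γ be on the list for $n=3$. Then every cycle contains every black vertex. We show that $X_3(G)$ collapses to a graph for every connected subgraph $G\subseteq\Gamma$, by induction on the number of edges.

If $G$ has at most one black vertex, use (1). If $G=\Theta_3$, use Lemma 4(ii). By the list, every other $G$ has a leaf or is a cycle.

**Case 1: $G$ has a leaf $\ell$.** Let $p$ be the edge at $\ell$, and let $v$ be the black end of $p$. Possibly $v=\ell$. Let $F$ be $G$ with $v$ and $\ell$ deleted. Every cycle contains $v$, so $F$ is a forest.

The cubes of dimension at least 2 outside $X_3(G-\ell)$ are those with a factor $\ell$ or $p$. They are of two kinds:

- squares $\ell hf$, with $h$ an edge at $v$ and $f$ an edge of $F$ (these occur only if $\ell$ is white);
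- cubes $p\sigma$ and $\ell\sigma$, with σ a cube of $X_2(F)$.

We remove the first kind first. By pruning leaves, order the edges of $F$ as $f_1,f_2,\dots$ so that each $f_i$ has an end $x_i$ lying on no later edge. Fix $h$. Since $h$ already contains $v$, no vertex factor of $\ell hx_i$ can be enlarged to an edge at $v$. So $\ell hx_i$ is a facet only of the squares $\ell hf$ with $f$ an edge of $F$ at $x_i$. We can therefore collapse $\ell hf_i$ through $\ell hx_i$ for $i=1,2,\dots$ in turn. Do this for each $h$.

Next collapse $p\sigma$ through $\ell\sigma$, first for all squares σ of $X_2(F)$ and then for all its 1-cubes. We check that $\ell\sigma$ is free at that moment. Enlarging $\ell$ gives only $p\sigma$. If $\sigma=fx$ is a 1-cube, enlarging $x$ gives either a square of the first kind or $\ell\sigma'$ with $\sigma'$ a square of $X_2(F)$. Both have already been removed.

What remains is $X_3(G-\ell)$ with some extra 0-cubes and 1-cubes, and induction applies.

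**Case 2: $G$ is a cycle.** Let $p$ be an edge, with black end $v$. Then $F=G-v$ is a path with white ends. Identify it with $[0,2m]$ so that the white vertices are the even integers.

Two cells of $F$ share no black vertex exactly when, for some even $w$, one lies in $[0,w]$ and the other in $[w,2m]$. Hence $X_2(F)$ is the staircase
$$\bigcup_{w=0,2,\dots,2m}[0,w]\times[w,2m]$$
in the square grid. It collapses to the corner $(0,2m)$: collapse upwards onto the top side, one row at a time, and then along that side.

The cubes of $X_3(G)$ with a factor $p$ are exactly the $p\sigma$ with σ in $X_2(F)$. Any cube containing one of them also has the factor $p$. So multiplying the collapses of $X_2(F)$ by $p$ gives collapses of $X_3(G)$. They remove all cubes with a factor $p$ except a single 1-cube.

What remains is that 1-cube together with $X_3(G')$, where $G'$ is the path obtained by deleting the open edge $p$. Induction applies. ∎

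This completes the proof of the theorem.
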